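# Catastrophes in Fock space after a sudden quench: critical scaling and a sharp visibility threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the many-particle wave function near the cusp catastrophes that form when two equally populated condensates are suddenly connected. The evolution is under the full two-site Bose–Hubbard Hamiltonian, with no δ-kick and no continuum approximation. We prove that the Fock amplitudes are given by a Pearcey function plus a sum over returning mean-field rays. The coefficients are explicit, and the errors are uniform in the distance $\lambda$ from the $\mathbb Z_2$ transition provided $N\lambda^{3/2}\gg1$, where $N$ is the particle number. The probability at the tip of the cusp scales as $N^{-1/2}\lambda^{5/4}$. Away from coincidences with plasma cusps, the wave function converges in mean square to the Pearcey function if and only if $\lambda\gg N^{-2/5}(\ln N)^{4/5}$. At this threshold the binned number distribution is the Pearcey intensity plus a constant, which we evaluate. The cusp is therefore lost from the number statistics well outside the equilibrium critical window $\lambda\sim N^{-2/3}$, although a filter in time recovers it. We also prove that the Pearcey vortices are present in the exact wave function when $\lambda\gg N^{-2/7}$.

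## 1. Introduction

A wave near a caustic forgets most of the details of how it was made. Its form is fixed by catastrophe theory [2], and near a cusp it is the Pearcey function [3]. Mumford, Kirkby and O'Dell [1] combined this kind of universality with that of a phase transition. For δ-kicked two-mode systems in a continuum approximation, they mapped the many-particle wave function onto the Pearcey function and found how it scales with the distance $\lambda$ from a critical point. For evolution under the full Hamiltonian they showed that the action scales as $N\lambda^{3/2}$, but left the quantum dynamics open. They also pointed out that the limits $N\to\infty$ and $\lambda\to0$ compete.

Several other works bear on this problem. Berry and O'Dell [4] studied the proliferation of caustics in the rigid pendulum. O'Dell [5] used Poisson resummation in that model to obtain the Airy functions on the fold lines. The effect of discreteness on vortices was examined for a kicked Hamiltonian in [6]. Kirkby *et al* [7] found higher catastrophes in the trimer, treating sudden quenches numerically and kicks analytically, and Link *et al* [8] related caustics to dynamical phase transitions. Recently, Riera-Campeny *et al* [9] derived Gaussian–Pearcey patterns at the first refocusing of a single particle in static and pulsed potentials. To our knowledge, none of these controls an un-kicked many-particle cusp as the critical point is approached.

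Here we do this for the exact two-site Bose–Hubbard model. One might expect the Pearcey form to hold whenever the action $N\lambda^{3/2}$ is large, that is, outside the equilibrium critical window $\lambda\sim N^{-2/3}$ [10]. We show that this is false for the wave function itself. Critical slowing down delays the cusp until $t\sim\lambda^{-1/2}$, and by then about $\lambda^{-1/2}$ faster rays have returned to the same place. They supply a probability of order $\ln(1/\lambda)/N$ per Fock state, while the cusp supplies $N^{-1/2}\lambda^{5/4}$. The balance defines a new scale,

$$\lambda_*=N^{-2/5}(\ln N)^{4/5}.\tag{1}$$

Section 2 defines the model and Section 3 describes its rays. Section 4 gives the quantum results, which we discuss in Section 5. The proofs are in the appendices.

The elliptic mean-field motion [11], the mapping of the spectrum onto a Schrödinger problem [12] and Poisson resummation [5] are established tools. At fixed $\lambda$ a Pearcey profile is also what semiclassical theory leads one to expect. The new results are the formula that is uniform in $\lambda$, the intensity exponent, the threshold (1) with its crossover law, and the persistence of the vortices.

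## 2. The two-mode system

Consider an even number $N$ of bosons with Hamiltonian

$$\hat H=U\hat n^2-J(\hat a_1^\dagger\hat a_2+\hat a_2^\dagger\hat a_1),\qquad \hat n=\tfrac12(\hat a_1^\dagger\hat a_1-\hat a_2^\dagger\hat a_2),$$

prepared in the Fock state $|n=0\rangle$. We measure time in units of $\hbar/2J$ and put

$$L=\frac{N+1}{2},\qquad \Lambda=\frac{UL}{J},\qquad \lambda=1-\Lambda,\qquad \mu=L\lambda^{3/2}.$$

Our $\Lambda$ is $1+1/N$ times the parameter $\Lambda_{\rm BH}$ of [1]. The π-oscillations lose stability at $\lambda=0$.

After a factor $(-1)^n$ is removed, the Fock amplitudes are $\psi_n(t)=\langle n|e^{-iKt}|0\rangle$, where

$$(Kv)_n=\frac{\Lambda n^2}{2L}v_n+\frac L2\left(\beta_{n+1/2}v_{n+1}+\beta_{n-1/2}v_{n-1}\right),\qquad \beta_x=\sqrt{1-x^2/L^2}.\tag{2}$$

Reversing the sign of $U$ gives the Hamiltonian $-K$, whose amplitudes are $\overline{\psi_n}$. Our results therefore also cover the ground-state transition of the attractive dimer, or equivalently of the infinite-range Ising model.

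Throughout, we fix an integer $k\ge1$ and constants $\lambda_0<1$, $R\ge1$ and $0<d_0<\frac12$. We assume that $0<\lambda\le\lambda_0$ and that $\mu$ is sufficiently large. Subject to this, $\lambda$ may be constant or may depend on $N$ in any way. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ (two-sided bounds) are independent of $N$, $\lambda$, $n$ and $t$.

## 3. Cusps in the classical dynamics

Let $z=n/L$, and let $\theta$ be the relative phase measured from $\pi$. The mean-field energy is

$$h=\tfrac12\Lambda z^2+\sqrt{1-z^2}\cos\theta\equiv1-\epsilon,\qquad 0\le\epsilon\le2.$$

The initial state corresponds to all rays that start on $z=0$. From now on $\theta$ denotes the initial phase, so that $\epsilon=1-\cos\theta$. Small $\epsilon$ describes π-oscillations, and $\epsilon$ near 2 describes plasma oscillations.

Put $D=(\lambda^2+2\Lambda\epsilon)^{1/2}$. Hamilton's equations give

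$$\dot z^2=1-z^2-(h-\tfrac12\Lambda z^2)^2=\tfrac14\Lambda^2(z_+^2-z^2)(z^2+z_-^2),$$

with $z_\pm^2=2[D\mp(1-\Lambda h)]/\Lambda^2$. Substituting $z=z_+\sin\alpha$ in the period integral and using Gauss's formula for the arithmetic–geometric mean, we obtain the frequency

$$\omega(\epsilon)=\operatorname{agm}\left(\sqrt D,\ \tfrac12\sqrt{(D+\lambda)(D+2-\lambda)}\right).\tag{3}$$

Both arguments increase with $D$. Their ratio lies in $[2^{-1/2},2^{1/2}]$ and stays bounded under repeated application of $D\partial_D$. Since $\partial_\epsilon=(\Lambda/D)\partial_D$, it follows that

$$\omega\asymp(\lambda^2+\epsilon)^{1/4},\qquad \omega'\asymp\omega^{-3},\qquad |\omega^{(r)}|\lesssim\omega^{1-4r}.\tag{4}$$

At the endpoints,

$$\omega(0)=\sqrt\lambda,\qquad \omega'(0)=\frac{(1-\lambda)(3+\lambda)}{8\lambda^{3/2}},\qquad \omega(2)=\sqrt{2-\lambda}\equiv\omega_p.$$

The action $I(\epsilon)=\int_0^\epsilon d\epsilon'/\omega$ is the enclosed phase-space area divided by $2\pi$. The whole sphere has area $4\pi$, so $I(2)=2$.

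The $k$th cusp of the π-oscillations has its tip at $n=0$ and $t_k=k\pi/\sqrt\lambda$. Taylor expansion gives, for $|\theta|\lesssim\lambda$,

$$Lt_k\epsilon-\pi kLI(\epsilon)=(\ell\theta)^4\left[1+O(\theta^2/\lambda^2)\right],\qquad \ell=\left[\frac{\pi k(1-\lambda)(3+\lambda)L}{64\,\lambda^{5/2}}\right]^{1/4}.\tag{5}$$

Note that $\ell\asymp\mu^{1/4}/\lambda$. The natural coordinates at the cusp are

$$X=\frac{L(t-t_k)}{2\ell^2},\qquad Y=\frac n\ell .$$

For $|X|\le R$ we have $t/t_k=1+O(\mu^{-1/2})$.

Other rays reach $z=0$ at the same time. Let $\xi_p=\omega_pt/\pi$. For each integer $m$ with $k<m<\xi_p$ there is one pair of rays, with initial phases $\pm\theta_m$, that has completed $m$ half periods. It is fixed by $\omega(\epsilon_m)=\pi m/t$, and we assign to it the amplitude and phase

$$a_m=\left[\frac{2\omega(\epsilon_m)}{\pi Lt\,\omega'(\epsilon_m)\sin^2\theta_m}\right]^{1/2},\qquad \Phi_m=-Lt\cos\theta_m-\pi mLI(\epsilon_m)+\frac{\pi m}2+\frac\pi4 .$$

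For these rays $\epsilon_m\gtrsim\lambda^2$, so (4) gives $\omega/\omega'\asymp\epsilon_m$. Also $\pi(\xi_p-m)/t=\omega_p-\omega\asymp2-\epsilon_m$. For $\epsilon_m\ge1$ this difference equals $\omega'(\epsilon_m)(2-\epsilon_m)[1+O(2-\epsilon_m)]$. Hence

$$a_m^2\asymp\frac1{L(\xi_p-m)},\qquad a_m^2=\frac{\omega_p}{\pi^2L(\xi_p-m)}+O\!\left(\frac1{Lt}\right).\tag{6}$$

Plasma cusps occur when $\xi_p$ is an integer. We call a time **non-resonant** if $\xi_p$ is at distance at least $d_0$ from the integers. At the tip $\xi_p=k\sqrt{(2-\lambda)/\lambda}$, so for small $\lambda$ the condition can always be met by a relative change of $\lambda$ of order $\sqrt\lambda$.

## 4. Cusps in the quantum dynamics

### 4.1 Mapping to the Pearcey function

We use the convention $\mathrm{Pe}(X,Y)=\int_{-\infty}^\infty e^{i(s^4+Xs^2+Ys)}ds$, which is the complex conjugate of that in [1].

**Theorem 1.** *Let $t$ be non-resonant, and let $|X|\le R$, $|Y|\le R$ and $|n|\le R\sqrt{L/\ln L}$. Then*

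$$\psi_n(t)=\frac{i^ke^{-iLt}}{2\pi\ell}\left[\mathrm{Pe}(X,Y)+O(\mu^{-3/20})\right]+\sum_{k<m<\xi_p}a_me^{i\Phi_m}\cos n\theta_m+O(L^{-1/2}).\tag{7}$$

The proof is in Appendices A and B. When $\lambda\gtrsim\lambda_*$ we have $\ell\lesssim\sqrt{L/\ln L}$, so the last restriction on $n$ is redundant. For comparison with the Pearcey function we define

$$\Psi=2\pi\ell\,i^{-k}e^{iLt}\psi_n(t).$$

### 4.2 Scaling exponents

At the tip, the cusp term of (7) has probability

$$\frac{\Gamma(1/4)^2}{16\pi^2\ell^2}\asymp N^{-1/2}\lambda^{5/4}.$$

In the invariant coordinates $\tau=\sqrt\lambda\,t$ and $\zeta=z/\sqrt\lambda$ of [1], its fringes have sizes $\mu^{-1/2}$ and $\mu^{-3/4}$. Table 1 compares the resulting powers of $\lambda$ with those for kicks.

**Table 1.** Powers of $\lambda$ at fixed $N$. The first two rows are from [1]. Fringe sizes refer to the invariant coordinates of each protocol.

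| Protocol | Cusp time | Tip intensity | Time fringe | Transverse fringe |
|---|---|---|---|---|
| Kicked kinetic term | −1 | 1/2 | −1/2 | −3/4 |
| Kicked potential term | −1 | 1 | −1 | −3/2 |
| Full Hamiltonian | −1/2 | **5/4** | −3/4 | −9/8 |

The cusp time and the fringe exponents confirm the scaling argument of [1]. The intensity exponent does not follow from the rule for kicks, which would give $3/4$ for an action proportional to $\lambda^{3/2}$.

### 4.3 The visibility threshold

Let $\langle\cdot\rangle$ denote the average, at a single time, over $M$ consecutive values of $n$. Define

$$B=\frac{\omega_p\,\ell^2}{L}\ln\frac1\lambda .$$

**Theorem 2.** *Let $\mu\to\infty$ and $M\sqrt\lambda\to\infty$, with $t$ and all $M$ values of $n$ satisfying the hypotheses of Theorem 1. Then*

$$\langle|\Psi-\mathrm{Pe}|^2\rangle=B+o(1+B),\qquad \langle|\Psi|^2\rangle=\langle|\mathrm{Pe}|^2\rangle+B+o(1+B).\tag{8}$$

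The proof is in Appendix C. Because $\ell\sqrt\lambda\to\infty$, the bin may be much narrower than a Pearcey fringe. The measured number distribution is then the Pearcey intensity on a flat background of height $\omega_p\ln(1/\lambda)/(4\pi^2L)$.

**Corollary.** *Let $\mu\to\infty$, with $t$ non-resonant and $|X|\le R$.*

*(i) The mean-square error $\ell^{-1}\sum_{|n|\le R\ell}|\Psi-\mathrm{Pe}|^2$ tends to zero if and only if $\lambda/\lambda_*\to\infty$.*

*(ii) If $\lambda/\lambda_*\to\gamma\in(0,\infty)$, then for bins with $\lambda^{-1/2}\ll M\ll\ell$ centred at $|Y|\le R$,*

$$4\pi^2\ell^2\langle|\psi_n|^2\rangle=|\mathrm{Pe}(X,Y)|^2+\frac{\sqrt{3\pi k}}{10}\,\gamma^{-5/4}+o(1).\tag{9}$$

*(iii) If $\lambda/\lambda_*\to0$, then every bin allowed in Theorem 2, including one containing the tip, has*

$$\langle|\psi_n|^2\rangle\sim\frac{\ln(1/\lambda)}{\sqrt2\,\pi^2N}.$$

*Proof.* If $\lambda\ge N^{-1/5}$, then $B\to0$ and $\ell^2\lesssim L^{3/4}$, so (8) applies to the whole window $|Y|\le R$. Otherwise $\ln(1/\lambda)\asymp\ln N$, and

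$$B\asymp\ell^2\ln L/L\asymp(\lambda_*/\lambda)^{5/4}.$$

When $B$ is bounded, (8) again covers the whole window after we enlarge $R$. When $B\to\infty$, it covers a fraction of order $B^{-1/2}$, so the error in (i) is at least of order $B^{1/2}$. Passing to subsequences proves (i).

For (ii), insert $\omega_p\to\sqrt2$, $\ell^2\sim\frac18\sqrt{3\pi kL}\,\lambda^{-5/4}$ and $\ln(1/\lambda)\sim\frac25\ln N$ into $B$. For (iii), $B$ dominates (8). ∎

### 4.4 Vortices in Fock space and time

Equation (6) gives $\sum_ma_m\lesssim\sqrt{t/L}$. Theorem 1 therefore implies the pointwise bound

$$|\Psi-\mathrm{Pe}|\lesssim\mu^{-3/20}+(N\lambda^{7/2})^{-1/4}.\tag{10}$$

Suppose that $\lambda\gg N^{-2/7}$ and that $t_k$ is non-resonant. The window $|X|\le R$ then has vanishing duration, so it is non-resonant throughout, with constant $d_0/2$. Interpolate $\psi_n(t)$ linearly in $n$, so that phase increments between neighbouring Fock states take their principal values, as in [6].

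Take any fixed loop in the $(X,Y)$ plane that avoids the zeros of Pe. By (10), $|\Psi-\mathrm{Pe}|<|\mathrm{Pe}|$ on this loop for large $N$. The two functions are then homotopic on the loop without passing through zero. The factor $e^{iLt}$ has no net winding, so **the exact wave function has the same phase circulation as the Pearcey function**. Each Pearcey vortex is thus present with its charge. We do not claim that the exponent $2/7$ is optimal.

At $\lambda\sim\lambda_*$, by contrast, (9) shows that the binned probability at a Pearcey zero is a finite fraction of that at the tip.

### 4.5 Recovering the cusp below the threshold

The background rays differ in energy from those that form the cusp, so a filter in time can remove them.

**Theorem 3.** *Let $f$ be a fixed Schwartz function whose transform $\hat f(u)=\int f(X)e^{iuX}dX$ has compact support. Then, uniformly for $|Y|\le R$,*

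$$\int f(X)\,\Psi\,dX=\int f(X)\,\mathrm{Pe}(X,Y)\,dX+O(\mu^{-1/4}).$$

The proof is in Appendix D, and needs neither non-resonance nor any further restriction on $n$. For $N^{-2/3}\ll\lambda\ll\lambda_*$ the cusp is therefore still a coherent component of the state, although its peak is absent from the binned number statistics.

## 5. Discussion and conclusion

The Pearcey description of [1] extends to the exact, un-kicked Bose–Hubbard dimer, but the competition between $N\to\infty$ and $\lambda\to0$ involves two scales. The rays that form the cusp are semiclassical whenever $\lambda\gg N^{-2/3}$. They dominate the wave function only when $\lambda\gg N^{-2/5}(\ln N)^{4/5}$. A rescaling of the local quartic Hamiltonian cannot reveal the second scale, because it is set by rays from the whole of phase space.

Equation (6) separates the origins of the power and the logarithm. The rays with $m\le\xi_p/2$ already carry a total intensity of order $1/L$, which fixes the exponent $2/5$. The plasma oscillations add the logarithm. The background is a finite-time counterpart of the ergodic averages studied in [4,5].

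Our proofs concern one model, the balanced Fock state and the side $\lambda>0$ of the transition. The corrections to (9) are controlled only by inverse powers of $\ln N$, so it is an asymptotic statement. We expect the power $2/5$ in other two-mode systems with a quartic critical point and a broad initial phase distribution, but have not proved this.

## Appendix A. Eigenvalues and eigenvectors

We use the action $y=LI(\epsilon)\in[0,2L]$ as coordinate and write $\bar y=2L-y$. Regard $\Omega=\omega$, $\theta$ and $\mathcal E=L\cos\theta$ as functions of $y$, so that $\mathcal E'=-\Omega$. Define

$$w(y)=\frac2\pi\theta'(y)=\frac{2\Omega}{\pi L\sin\theta}.$$

From (4) we have $y\asymp L\epsilon/\omega$, and hence $\mu+y\asymp L\Omega^3$. Also $L-\mathcal E\asymp y\Omega$ and $L+\mathcal E\asymp\bar y$. Consequently

$$\Omega\asymp\Big(\frac{\mu+y}L\Big)^{1/3},\qquad \Omega'\asymp\frac\Omega{\mu+y},\qquad |\Omega^{(r)}|\lesssim\frac\Omega{(\mu+y)^r},\tag{A1}$$

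$$L\sin\theta\asymp\sqrt{\Omega y\bar y},\qquad w\asymp\sqrt{\frac{\Omega}{y\bar y}},\qquad |w^{(r)}|\lesssim w\Big(\frac1y+\frac1{\bar y}\Big)^r.\tag{A2}$$

Let $E_0>\dots>E_N$ be the eigenvalues of $K$, with real normalized eigenvectors $v_j(n)$. Write $E_j=L(1-\tilde\epsilon_j)$, $y_j=j+\frac12$ and $\vartheta_j=\theta(y_j)$.

**Lemma 1.** *The vector $v_j$ has parity $(-1)^j$, and $E_j=\mathcal E(\tilde y_j)$ with $|\tilde y_j-y_j|\le\min(\frac14,C/y_j)$.*

*Proof.* Following [12], set

$$P(x)=\sum_n\binom N{N/2+n}^{1/2}v_j(n)e^{nx}.$$

On such functions $K$ acts as $\frac\Lambda{2L}\partial_x^2-\sinh x\,\partial_x+\frac N2\cosh x$. Thus $\varphi=e^{-(L/\Lambda)\cosh x}P$ is a square-integrable solution of

$$\varphi''=(L/\Lambda)^2(u^2+2\lambda u-2\Lambda\epsilon)\varphi,\qquad u=\cosh x-1,\tag{A3}$$

with $\epsilon=\tilde\epsilon_j$. Since $P$ has at most $N$ real zeros, these $N+1$ solutions are the lowest eigenfunctions of (A3). The $j$th has $j$ nodes and parity $(-1)^j$. The potential is non-negative and $K\ge-N/2$, so $0<\tilde\epsilon_j<2$.

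The turning point $x_*$ is at $u_*=D-\lambda$. With $x=x_*s$, equation (A3) becomes $\varphi_{ss}=\nu^2Q\varphi$, where

$$Q=(b-1)(1+\rho b),\qquad b=\frac{\sinh^2(x_*s/2)}{\sinh^2(x_*/2)},\qquad \rho=\frac{u_*}{u_*+2\lambda},\qquad \nu^2=\frac{2L^2x_*^2\epsilon}\Lambda.$$

The parameters $(x_*,\rho)$ lie in a compact set on which $Q$ is smooth, with a simple zero at $s=1$.

We apply Olver's turning-point theorem [13, ch. 11, theorem 3.1]. Let $Z$ be the smooth increasing solution of $ZZ'^2=Q$ with $Z(1)=0$. The theorem states that the decaying solution and its derivative are approximated by those of $(Z/Q)^{1/4}\mathrm{Ai}(\nu^{2/3}Z)$. The errors are $O(1/\nu)$ relative to the Airy envelopes, uniformly as long as

$$\int_0^\infty\left||Q|^{-1/4}\big(|Q|^{-1/4}\big)''-\frac{5|Q|^{1/2}}{16|Z|^3}\right|ds$$

is bounded.

On $[0,2]$ the integrand is $O(|s-1|^{-1/2})$, uniformly by compactness. For $s\ge2$ we have $Q\gtrsim s^2e^{x_*s/2}$ and $|Q^{(r)}|\lesssim Q(s^{-1}+x_*)^r$, so the first term is $O(s^{-3})$. The second contributes $\frac5{16}\int Z^{-5/2}dZ=O(1)$. Imposing $\varphi(0)=0$ or $\varphi'(0)=0$ and counting nodes therefore gives, for large $\nu$,

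$$\frac{2\nu}\pi\int_0^1\sqrt{-Q}\,ds=j+\tfrac12+O(1/\nu).$$

The left side is of order $\nu$ and vanishes at $\epsilon=0$. Its $\epsilon$-derivative is

$$\frac{2L}\pi\int_0^{u_*}\frac{du}{\sqrt{u(u+2)(u_*-u)(u+D+\lambda)}}=\frac L{\omega(\epsilon)},$$

by the substitution $u=u_*\sin^2\alpha$, Gauss's formula and (3). The left side therefore equals $LI(\epsilon)$, which proves the claim whenever $\tilde y_j$ exceeds a sufficiently large constant.

Finally, put $x=(\Lambda\lambda/\mu)^{1/2}s$ in (A3). The result is a Schrödinger equation with eigenvalue $2L\epsilon/\sqrt\lambda$ and potential between $s^2$ and $s^2+C\mu^{-1}s^4e^{2|s|}$. The min–max principle with Hermite trial functions gives $\tilde y_j=y_j+O(1/\mu)$ for each fixed $j$. Since $\tilde y_j$ increases with $j$, this covers all remaining levels. ∎

**Lemma 2.** *For even $j$,*

$$v_j(0)^2=w(y_j)\exp O\!\left(\frac{\ln(2+j)}{y_j}+\frac1{\bar y_j}\right).$$

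*Proof.* Deleting the site $n=0$ from $K$ leaves two copies of the odd spectrum. Cramer's rule for the resolvent then gives

$$v_j(0)^2=\prod_{i\ne j}|E_j-E_i|^{(-1)^{i+1}}.\tag{A4}$$

Write $|\mathcal E(y)-\mathcal E(y')|=|y-y'|\,g(y,y')$, where $g=\int_0^1\Omega(y_s)\,ds$ and $y_s=y'+s(y-y')$. Put $A=\mu+\max(y,y')$. We have $\mu+y_s\ge\min(s,1-s)A$ and $\mu+y_s\ge s(\mu+y)$. With (A1), these give $g\asymp(A/L)^{1/3}$ and

$$|\partial_y\ln g|\lesssim\frac1A,\qquad |\partial_y^2\ln g|\lesssim\frac1{A(\mu+y)}.\tag{A5}$$

Replace $\tilde y_i$ by $y_i$ in (A4) for every $i\ne j$. The logarithm changes by

$$O\Big(\sum_{i\ne j}\frac1{y_i|i-j|}\Big)=O\Big(\frac{\ln(2+j)}{y_j}\Big).$$

What remains is a product of two factors.

The first factor is $\prod_{i\ne j}|y_i-\tilde y_j|^{(-1)^{i+1}}$. Its logarithmic derivative with respect to $\tilde y_j$ consists of two bounded alternating sums. Up to a factor $e^{O(1/y_j)}$ it therefore equals

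$$\frac{(j-1)!!}{j!!}\,\frac{(N-j-1)!!}{(N-j)!!}=\frac{2}{\pi\sqrt{y_j\bar y_j}}\,e^{O(1/y_j+1/\bar y_j)}.$$

The second factor is $g(y_j,\tilde y_j)\exp[-\sum_{i=0}^N(-1)^iF(y_i)]$, with $F=\ln g(\cdot,\tilde y_j)$. Grouping the terms into second differences gives

$$\sum_{i=0}^N(-1)^iF(y_i)=\tfrac12[F(y_0)+F(y_N)]+O\Big(\int_0^{2L}|F''|\,dy\Big).$$

By (A5) the remainder is $O(\ln(2+j)/y_j)$, and moving either argument of $g$ by at most $\frac12$ costs $O(1/y_j)$. To this accuracy the second factor is $\Omega(y_j)[g(0,y_j)g(2L,y_j)]^{-1/2}$. The identity $y\bar y\,g(0,y)g(2L,y)=L^2\sin^2\theta$ completes the proof. ∎

**Lemma 3.** *Let $j$ be even, let $1\le n_0\le L\sqrt\lambda/2$, and define*

$$\eta_j=\frac{n_0^3(\lambda+\vartheta_j^2)}{L^2\sin\vartheta_j}+\frac{n_0w(y_j)}{y_j}.$$

*If $\eta_j\lesssim1$, then $v_j(n)/v_j(0)=\cos n\vartheta_j+O(\eta_j)$ for $|n|\le n_0$.*

*Proof.* Put $r_n=v_j(n)/v_j(0)$ and $q_n=\beta_{n-1/2}(r_n-r_{n-1})$. Equation (2) becomes

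$$q_{n+1}=q_n+(V_n-2\tilde\epsilon_j)r_n,\qquad r_{n+1}=r_n+q_{n+1}/\beta_{n+1/2},$$

where

$$V_n=2-\beta_{n+1/2}-\beta_{n-1/2}-\Lambda n^2/L^2=O\big((\lambda n_0^2+1)/L^2\big).$$

Evenness fixes $r_0=1$ and $q_0=\tilde\epsilon_j-V_0/2$.

Compare this with the system in which $\beta=1$, $V=0$ and $\tilde\epsilon_j$ is replaced by $1-\cos\vartheta$, where $\vartheta=\vartheta_j$. Its general solution is

$$r_n=r_0\frac{\cos(n+\frac12)\vartheta}{\cos(\vartheta/2)}+q_0\frac{\sin n\vartheta}{\sin\vartheta}.$$

In the norm $|r|+|q|/\vartheta$, the powers of its transfer matrix are thus $O(\vartheta/\sin\vartheta)$, while its even solution $\cos n\vartheta$ has bounded norm.

By Lemma 1, the one-step transfer matrices of the two systems, and their initial data, differ by at most a constant times

$$\frac{\vartheta n_0^2}{L^2}+\frac1\vartheta\left(\frac{\lambda n_0^2}{L^2}+\frac{\Omega(y_j)}{Ly_j}\right).$$

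Here we used $L^{-2}\lesssim\Omega/(Ly)$. Multiplying by $n_0\vartheta/\sin\vartheta$ gives $O(\eta_j)$. Variation of constants and the discrete Gronwall inequality finish the proof. ∎

## Appendix B. Derivation of the ray formula

**The smooth eigensum.** Take $n_0=R\sqrt{L/\ln L}$. By (A2), $w(y_j)\lesssim L^{-1/2}$ and $(\lambda+\vartheta_j^2)/\sin\vartheta_j\lesssim L^{1/2}$, so $\eta_j\lesssim1$ for every $j$. Apply Lemmas 1–3 to

$$\psi_n=\sum_{j\ \rm even}v_j(0)v_j(n)e^{-iE_jt}.$$

The $j$th term becomes $w(y_j)\cos(n\vartheta_j)e^{-it\mathcal E(y_j)}$, with an error of at most a constant times

$$w(y_j)\left[\frac{\ln(2+j)}{y_j}+\frac1{\bar y_j}+\frac{t\,\Omega(y_j)}{y_j}+\eta_j\right].$$

We sum these errors using (A1) and (A2). The first two terms give $O(L^{-1/2})$. The third gives $O(t(\mu^{1/2}+\ln L)/L)$. This is $O(L^{-1/2})$, because $t\asymp\lambda^{-1/2}\le L^{1/3}$. For the last, $w/\sin\theta\asymp L/(y\bar y)$ gives $O(n_0^3L^{-2}\ln L+n_0/L)=O(L^{-1/2})$.

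**Poisson resummation.** Let $\chi_0(y)$ be a smooth cutoff with bounded derivatives, equal to 1 on $[\frac12,2L-\frac12]$ and supported in $[\frac14,2L-\frac14]$. Poisson's formula gives

$$\psi_n=\sum_{m\in\mathbb Z}\frac{i^m}2\int\chi_0\,w\cos(n\theta)\,e^{iS_m}dy+O(L^{-1/2}),\qquad S_m=-t\mathcal E-\pi my .$$

Here $S_m'=\pi(\xi-m)$, where $\xi(y)=t\Omega/\pi$ increases from $k+O(\mu^{-1/2})$ to $\xi_p$. By (A1),

$$\xi\asymp(1+y/\mu)^{1/3},\qquad \xi'\asymp\xi/(\mu+y),\qquad |\xi^{(r)}|\lesssim(\xi')^r.$$

Choose a smooth bump function $\chi$ supported in $(-d_0/2,d_0/2)$ and equal to 1 near zero. In the $m$th integral, the part weighted by $1-\chi(\xi-m)$ has no stationary point. Two integrations by parts bound it by a constant times

$$\int_{1/4}^{2L-1/4}\frac{w\,(y^{-1}+\bar y^{-1}+n_0w+\xi')^2}{(1+|\xi-m|)^2}\,dy .$$

On this interval $w\lesssim L^{-1/2}$, $\int w^3dy\lesssim L^{-3/2}$ and $\int\xi'^2dy\lesssim1/\mu$. These parts therefore sum over $m$ to $O(L^{-1/2})$.

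We may thus insert $\chi(\xi-m)$ in each integral. By non-resonance, only the terms $k\le m<\xi_p$ survive.

**The terms $m>k$.** Let $\xi(y_m^*)=m$ and $W_m=1/\xi'(y_m^*)\asymp\mu m^2$. The support of the integrand has length of order $W_m$. On it $\xi-\xi(0)\ge\frac12$ and $\xi_p-\xi\ge d_0/2$, so $y,\bar y\gtrsim W_m$. Hence $\chi_0=1$ there, $w$ varies by a bounded factor, and $n_0w\lesssim W_m^{-1/2}$.

Split the cosine into exponentials and use the variable $(y-y_m^*)/W_m$. Up to constants, the phases are $W_m(\phi_0\pm nw\phi_1)$, with $w=w(y_m^*)$. The functions $\phi_0$ and $\phi_1$ have uniformly bounded derivatives, and $\phi_0'(0)=0$, $\phi_0''\asymp1$.

Stationary phase [14, theorem 7.7.5] gives the leading term with relative error $O(1/W_m)$. The perturbation moves the stationary point by $O(nw)$. This changes the amplitude by a relative amount $O(nw)$. It changes the phase from $S_m(y_m^*)\pm n\theta_m$ by $O(W_mn^2w^2)$.

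Since $w^2W_m/2=a_m^2$ and $n_0w\lesssim W_m^{-1}+n_0^2a_m^2$, the $m$th term is

$$a_me^{i\Phi_m}\cos n\theta_m+O\big(a_m/W_m+n_0^2a_m^3\big).$$

By (6) these errors sum to $O(L^{-1/2})$.

**The term $m=k$.** Removing $\chi_0$ costs $O(L^{-1/2})$. Use $w\,dy=(2/\pi)\,d\theta$, extend to negative $\theta$ and put $s=\ell\theta$. The term becomes

$$\frac{i^ke^{-iLt}}{2\pi\ell}\int\chi(\xi-k)\,e^{i\Theta(s)}ds,\qquad \Theta=Ys+2X\ell^2\epsilon+Lt_k\epsilon-\pi kLI(\epsilon).$$

On the support $\epsilon\lesssim\lambda^2$, and non-resonance keeps $|\theta|$ away from $\pi$.

Let $s_0=\mu^{1/20}$. For $|s|\le s_0$ the cutoff equals 1, and (5) gives

$$\Theta=s^4+Xs^2+Ys+O(s_0^6\mu^{-1/2}).$$

For $|s|\ge s_0$ on the support, (4) gives $|\Theta'|\asymp|s|^3$ and $|\Theta''|\lesssim s^2$. The cutoff has bounded variation, so one integration by parts bounds this part by $O(s_0^{-3})$. The same bound holds for the tails of Pe. The total error in the integral is $O(s_0^7\mu^{-1/2}+s_0^{-3})=O(\mu^{-3/20})$, which proves Theorem 1. ∎

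## Appendix C. Derivation of the number statistics

We use the following consequence of the weighted Hilbert inequality of Montgomery and Vaughan [15]. Let $\alpha_r$ be distinct modulo $2\pi$, and let $\Delta_r$ be the distance from $\alpha_r$ to its nearest neighbour. Then

$$\Big\langle\Big|\sum_rc_re^{in\alpha_r}\Big|^2\Big\rangle=\sum_r|c_r|^2\Big[1+O\Big(\frac1{M\Delta_r}\Big)\Big],$$

with an absolute constant.

Our frequencies are $\pm\theta_m$. By (4),

$$\frac{d\theta}{d\xi}=\frac\pi{t\omega'\sin\theta}\gtrsim\frac\omega t,\qquad \theta_m\asymp\frac{m^2}{t^2},\qquad \pi-\theta_m\gtrsim t^{-1/2}.$$

Thus $\Delta_m\gtrsim m/t^2$, and (6) gives

$$\sum_m\frac{a_m^2}{\Delta_m}\lesssim\frac{t\ln t}L,\qquad \frac12\sum_ma_m^2=\frac{\omega_p\ln t}{2\pi^2L}+O(1/L).$$

Write (7) as $\Psi-\mathrm{Pe}=G+O(\mu^{-3/20}+\ell L^{-1/2})$, where $G$ is the rescaled ray sum. Since $\ln t=\frac12\ln(1/\lambda)+O(1)$,

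$$\langle|G|^2\rangle=B+O(Bt/M+\ell^2/L).$$

Now $\ell^2/L=o(1+B)$. Indeed, $\ell^2/L=o(B)$ along subsequences with $\lambda\to0$, and $\ell^2/L\to0$ along those with $\lambda$ bounded below. Also $t/M\to0$. The Cauchy–Schwarz inequality then gives the first formula in (8).

For the second we need the cross term. The function Pe has bounded variation on $|Y|\le R$, so summation by parts gives

$$|\langle\overline{\mathrm{Pe}}\,G\rangle|\lesssim\ell\sum_ma_m\min\Big(1,\frac{t^2}{Mm^2}\Big)\lesssim\frac\ell{\sqrt L}\sqrt{\frac tM}=o(1+B).$$

Here we used $a_m\lesssim(Lt)^{-1/2}$ for $m\le\xi_p/2$, and $\sum a_m\lesssim\sqrt{t/L}$ for the remaining terms. This proves Theorem 2. ∎

## Appendix D. Derivation of the filtered wave function

The eigenvector expansion gives exactly

$$\int f\,\Psi\,dX=2\pi\ell\,i^{-k}\sum_{j\ \rm even}v_j(0)v_j(n)\,e^{iL\tilde\epsilon_jt_k}\hat f(2\ell^2\tilde\epsilon_j).$$

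Only levels with $y_j\lesssim\mu^{1/2}$ contribute. For these, (A2) gives $\ell w(y_j)\asymp\mu^{-1/4}y_j^{-1/2}$, and Lemma 3 applies with $n_0=R\ell$ and $\eta_j\lesssim\mu^{-1/4}$.

Put $s_j=\ell\vartheta_j$. Lemma 1 and (5) give

$$L\tilde\epsilon_jt_k=\pi ky_j+s_j^4+O(y_j^{-1}+\mu^{-1/2}),\qquad 2\ell^2\tilde\epsilon_j=s_j^2+O(\mu^{-1/2}).$$

For even $j$ we have $e^{i\pi ky_j}=i^k$. By Lemma 2 the sum is therefore

$$2\sum_{j\ \rm even}2\ell\theta'(y_j)\cos(Ys_j)\,e^{is_j^4}\hat f(s_j^2)+O(\mu^{-1/4}).$$

This is a Riemann sum in $s$ with mesh $O(\mu^{-1/4})$. The weights $2\ell\theta'(y_j)$ differ from the cell lengths by $O(\mu^{-1/4})$ in total. It thus equals

$$\int_{-\infty}^\infty e^{i(s^4+Ys)}\hat f(s^2)\,ds+O(\mu^{-1/4}).$$

Truncated Pearcey integrals are uniformly bounded by van der Corput's lemma. Dominated convergence then identifies the last integral with $\int f\,\mathrm{Pe}\,dX$, which proves Theorem 3. ∎
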